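\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}

\title{On wide Aronszajn trees at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wide $\kappa$-Aronszajn tree has size and height $\kappa$ and no branch of length $\kappa$. Universal trees of this kind have been obtained at successors of regular cardinals. We show that, relative to a supercompact cardinal, a tree universal under weak embeddings can exist at a singular cardinal $\kappa$, of any prescribed uncountable cofinality below the supercompact. Moreover, all its levels have size less than $\kappa$. For countable cofinality this is known to be impossible.

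We also obtain a model in which $\aleph_\omega$ is a strong limit and, for every $n\ge1$, there is a universal tree among those of size $\aleph_{\omega+1}$ without $\aleph_n$-branches. Both results follow from one theorem: for a singular strong limit $\mu$ with $2^\mu$ arbitrarily large, it is consistent that for each regular uncountable $\theta<\mu$ a single tree of size $\mu$ without $\theta$-branches weakly embeds all trees of size less than $2^\mu$ without $\theta$-branches. The bounds $\mu$ and $2^\mu$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}

For infinite cardinals $\kappa\le\lambda$, let $\TT_{\lambda,\kappa}$ be the class of trees of size at most $\lambda$ with no \emph{$\kappa$-branch}, that is, no chain of order type $\kappa$. The members of $\TT_{\kappa,\kappa}$ of height $\kappa$ are the \emph{wide $\kappa$-Aronszajn trees}. Such a tree is \emph{narrow} if its levels have size less than $\kappa$. Trees without long branches replace ordinals as clocks in transfinite Ehrenfeucht--Fra\"\i ss\'e games \cite{HV}, \cite{MV}, and for singular $\kappa$ they measure the similarity of chain models \cite{DV}. Clocks are compared as follows.

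\begin{definition}
A \emph{weak embedding} of a tree $S$ into a tree $T$ is a map $f:S\to T$ such that $x<_Sy$ implies $f(x)<_Tf(y)$. We write $S\le T$ if there is one. A member $T$ of a class of trees is \emph{universal} if $S\le T$ for all $S$ in the class.
\end{definition}

The problem of whether a universal tree can exist goes back to Mekler and V\"a\"an\"anen \cite{MV}. D\v zamonja and Shelah \cite{DS} showed that Martin's Axiom rules one out in $\TT_{\omega_1,\omega_1}$. Since then, universal wide $\kappa$-Aronszajn trees have been forced for $\kappa$ the successor of a regular cardinal \cite{BKMV}, \cite{Ki}. As far as we know, no positive result has been available at a limit cardinal. We give one at singular cardinals.

The first step is Theorem \ref{ample}. It produces a normal measure on a cardinal $\mu$ whose ultrapower contains all sequences of length less than $2^\mu$ of ordinals below the image of $\mu$. It also shows that, for such a measure, every small partial function extends to a function lying in all the finite iterated ultrapowers.

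The second step is Theorem \ref{decomp}, a compactness theorem. After Prikry forcing with this measure, for regular uncountable $\theta<\mu$, every tree of size less than $2^\mu$ without $\theta$-branches is a countable union of subtrees, each of which weakly embeds into a tree of size less than $\mu$ without $\theta$-branches.

Together they yield our main result, Theorem \ref{main}. In the resulting model, for every singular $\kappa$ with $\mu<\kappa<2^\mu$ and $\omega<\cf(\kappa)<\mu$, there is a narrow $\kappa$-Aronszajn tree which is universal among all wide $\kappa$-Aronszajn trees. Thus countable cofinality is the only cofinality that by itself forbids a universal tree at a singular cardinal. Corollary \ref{small} brings the result down to $\kappa=\aleph_{\omega_1\cdot\omega+\omega_1}$ and to the classes $\TT_{\aleph_{\omega+1},\aleph_n}$.

The method differs from that of \cite{BKMV} and \cite{Ki}. The universal tree is not generic, and there is no iteration adding embeddings one at a time. The tree is defined outright from the trees of size less than $\mu$, and the work lies in choosing the measure. Our embeddings are not injective. We do not settle whether $\TT_{\mu^+,\mu^+}$ can have a universal element for singular $\mu$, a case left open in those two papers.

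\section{Some facts about $(\TT_{\lambda,\kappa},\le)$}

The basic obstruction is due to Kurepa \cite{Ku}. Let $\sigma T$ be the tree of all strictly increasing sequences in $T$, ordered by end-extension. Then $\sigma T\not\le T$, since from a weak embedding $f$ the recursion $t_\alpha=f(\langle t_\beta:\beta<\alpha\rangle)$ would give arbitrarily long chains in $T$. If $\theta$ is regular and $T$ has no $\theta$-branch, then neither has $\sigma T$. In particular, $CH$ leaves no universal element in $\TT_{\omega_1,\omega_1}$. The failure of $CH$ is not enough to produce one, as the following extension of a theorem of Todor\v cevi\'c \cite{To} on narrow trees shows.

\begin{theorem}[D\v zamonja and Shelah \cite{DS}]
If $MA(\omega_1)$ holds, then $\TT_{\omega_1,\omega_1}$ has no universal element.
\end{theorem}

In the other direction we have the next theorem, proved by Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen for uncountable $\nu$ and by Kivim\"aki for $\nu=\omega$.

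\begin{theorem}[\cite{BKMV}, \cite{Ki}]
Let $\nu$ be a regular cardinal below a weakly compact cardinal. In some forcing extension there is a wide $\nu^+$-Aronszajn tree containing a copy of every wide $\nu^+$-Aronszajn tree.
\end{theorem}

It is noted in \cite{BKMV} that this leaves open whether a narrow tree can be universal for the wide ones under weak embeddings. At singular cardinals our tree is of that kind. What was previously known at singular cardinals concerns countable cofinality.

\begin{theorem}[D\v zamonja and V\"a\"an\"anen \cite{DV}]
If $\kappa$ is singular of cofinality $\omega$, then the least size of a cofinal family in $(\TT_{\kappa,\kappa},\le)$ is $\kappa^+$.
\end{theorem}

Universality between a singular strong limit $\mu$ and $2^\mu$ has been studied for graphs. D\v zamonja and Shelah \cite{DS03} obtained a small universal family at $\mu^+$, Cummings, D\v zamonja and Morgan \cite{CDM} did so at $\aleph_{\omega+1}$, and Po\'or and Shelah \cite{PS} obtained a single universal graph. From \cite{DS03} we take the plan of tailoring a normal measure to a subsequent Prikry forcing. Claim \ref{W} below is a counterpart for trees of the positive result of Komj\'ath and Shelah \cite{KS} on graphs without large cliques at cardinals of small cofinality.

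\section{Decomposable trees and their basic properties}

\begin{notation}
Trees may have several minimal elements; adding a root affects none of our results. A \emph{subtree} is a downward closed subset. For $\alpha\le\hgt(t)$, the node of height $\alpha$ below or equal to $t$ is $t\rest\alpha$. If $f$ is a weak embedding, then so is $t\mapsto f(t)\rest\hgt(t)$. We may therefore assume that weak embeddings preserve heights.
\end{notation}

We first reduce the length of the forbidden branches to its cofinality. Let $\kappa\le\lambda$ and $\theta=\cf(\kappa)$. Fix an increasing continuous sequence $\langle\gamma_i:i<\theta\rangle$ cofinal in $\kappa$, with $\gamma_0=0$. For $T\in\TT_{\lambda,\theta}$ and $S\in\TT_{\lambda,\kappa}$ let
\begin{align*}
T^{\uparrow}&=\{(t,\xi):t\in T,\ \gamma_{\hgt(t)}\le\xi<\gamma_{\hgt(t)+1}\},\\
S^{\downarrow}&=\{s\in S:\hgt(s)=\gamma_i\text{ for some }i<\theta\}.
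\end{align*}
Here $(t,\xi)<(t',\xi')$ means that $t\le_Tt'$ and $\xi<\xi'$, and $S^\downarrow$ inherits its order from $S$.

\begin{observation}\label{stretch}
$T^\uparrow\in\TT_{\lambda,\kappa}$, each level of $T^\uparrow$ is a copy of a level of $T$, and $S^\downarrow\in\TT_{\lambda,\theta}$. If $S^\downarrow\le T$ then $S\le T^\uparrow$, and if $T^\uparrow\le S$ then $T\le S^\downarrow$. Hence $\TT_{\lambda,\kappa}$ has a universal element if and only if $\TT_{\lambda,\theta}$ has one.
\end{observation}

\begin{proof}
The node $(t,\xi)$ has height $\xi$. The first coordinates along a $\kappa$-branch of $T^\uparrow$ would form a $\theta$-branch of $T$. The downward closure of a $\theta$-branch of $S^\downarrow$ would be a $\kappa$-branch of $S$.

Given a height-preserving weak embedding $f:S^\downarrow\to T$, send $s\in S$ to $(f(s\rest\gamma_i),\hgt(s))$, where $\gamma_i\le\hgt(s)<\gamma_{i+1}$. Given a height-preserving weak embedding $g:T^\uparrow\to S$, send $t\in T$ to $g(t,\gamma_{\hgt(t)})$. Both maps are as required.
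\end{proof}

\begin{claim}\label{obstruction}
Let $\kappa\le\lambda$ and $\theta=\cf(\kappa)$, and suppose that $\TT_{\lambda,\kappa}$ has a universal element.

(1) $\lambda^{<\theta}>\lambda$. In particular, $\theta$ is uncountable.

(2) If $\theta\le\cf(\lambda)$ and $2^{<\theta}\le\lambda$, then the Singular Cardinal Hypothesis fails.
\end{claim}

\begin{proof}
(1) By Observation \ref{stretch} there is a universal $T\in\TT_{\lambda,\theta}$. If $\lambda^{<\theta}=\lambda$, then $\sigma T\in\TT_{\lambda,\theta}$, which is impossible.

(2) Under the Singular Cardinal Hypothesis, $\lambda^\nu=\lambda$ whenever $\nu<\cf(\lambda)$ and $2^\nu\le\lambda$; see \cite[Theorem 5.22]{Je}. This contradicts (1).
\end{proof}

\begin{definition}
A tree is \emph{$(\mu,\theta)$-decomposable} if it is the union of countably many subtrees, each of which weakly embeds into some tree of size less than $\mu$ without $\theta$-branches.
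\end{definition}

\begin{claim}\label{W}
Let $\mu$ be a strong limit cardinal and let $\theta<\mu$ be regular and uncountable. There is a tree $W=W(\mu,\theta)$ of size $\mu$ and height $\theta$, without $\theta$-branches, into which every $(\mu,\theta)$-decomposable tree weakly embeds.
\end{claim}

\begin{proof}
Let $R$ be the disjoint sum of all trees without $\theta$-branches whose underlying set is an ordinal below $\mu$. As $\mu$ is a strong limit, there are $\mu$ summands and each has fewer than $\mu$ chains. So $R$ has $\mu$ chains, and none of them is a $\theta$-branch.

Let $W$ consist of the sequences $\langle(n_\alpha,r_\alpha):\alpha\le\gamma\rangle$ in $\omega\times R$, with $\gamma<\theta$, such that for all $\alpha<\beta\le\gamma$
\[
n_\alpha<n_\beta\qquad\text{or}\qquad(n_\alpha=n_\beta\text{ and }r_\alpha<_Rr_\beta).
\]
Order $W$ by end-extension. A node is determined by finitely many integers and finitely many chains of $R$, so $|W|=\mu$. The height of $W$ is $\theta$, because every ordinal below $\theta$ is a summand of $R$. Along a $\theta$-branch of $W$ the integers $n_\alpha$ would be eventually constant, and the $r_\alpha$ would then give a $\theta$-branch of $R$.

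Suppose that $S=\bigcup_{n<\omega}S_n$, where $S_n$ is a subtree with a weak embedding $f_n:S_n\to R$. All nodes of $S$ have height less than $\theta$. Let $n(s)$ be the least $n$ with $s\in S_n$, and put $r(s)=f_{n(s)}(s)$. If $s<_Ss'$, then $n(s)\le n(s')$ since $S_{n(s')}$ is a subtree, and in the case of equality $r(s)<_Rr(s')$. Therefore
\[
s\mapsto\langle(n(s\rest\alpha),r(s\rest\alpha)):\alpha\le\hgt(s)\rangle
\]
is a weak embedding of $S$ into $W$.
\end{proof}

\begin{remark}
If $\cf(\mu)=\omega$, every member of $\TT_{\mu,\theta}$ is $(\mu,\theta)$-decomposable, so $W$ is universal in $\TT_{\mu,\theta}$ in ZFC. The difficulty is to decompose trees of size greater than $\mu$.
\end{remark}

\section{Ample measures and extensions of partial functions}

\begin{definition}
Let $U$ be a normal measure on $\mu$, with ultrapower embedding $j:V\to M$. We call $U$ \emph{ample} if $M$ contains every sequence of length less than $2^\mu$ of ordinals below $j(\mu)$.
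\end{definition}

\begin{notation}\label{iter}
Let $\langle M_n,j_{nm}:n\le m\le\omega\rangle$ be the iterated ultrapower of $V=M_0$ by $U$. For an ordinal $\lambda$ and $n\le\omega$ write $\lambda_n=j_{0n}(\lambda)$. Thus $\mu_n$ is the critical point of $j_{n\omega}$ for $n<\omega$, and $\mu_\omega=\sup_n\mu_n$. Put
\[
I=\bigcap_{n<\omega}M_n .
\]
We use the following standard facts, for $n\le m<\omega$; see \cite[Chapter 19]{Je}.
\begin{enumerate}
\item[(F1)] The iteration from stage $n$ onwards is the iteration of $M_n$ by $j_{0n}(U)$ as computed in $M_n$. The models $M_n$, $M_m$ and $M_\omega$ have the same $V_{\mu_n}$.
\item[(F2)] $M_m$ is closed under those $\mu_n$-sequences which lie in $M_n$. Consequently $I$ is closed under $\omega$-sequences, and contains each set in $M_n$ of at most $\mu_n$ pairs of ordinals.
\item[(F3)] Every ordinal is $j_{0m}(F)(\mu_0,\dots,\mu_{m-1})$ for some ordinal-valued function $F$ on $\mu^m$. Every element of $M_\omega$ is in the range of $j_{n\omega}$ for all large enough $n$.
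\end{enumerate}
We also use the theorem of Bukovsk\'y \cite{Bu} and Dehornoy \cite{De}, which says that $I=M_\omega[\langle\mu_n:n<\omega\rangle]$.
\end{notation}

The goal of this section is the next theorem.

\begin{theorem}\label{ample}
(1) Suppose that $\mu$ is supercompact and remains so after any $\mu$-directed closed forcing. Let $\chi>\mu$ be regular with $\chi^{<\chi}=\chi$. After adding $\chi$ Cohen subsets of $\mu$, we have $2^\mu=\chi$ and there is an ample measure on $\mu$.

(2) Suppose that $U$ is an ample measure on $\mu$ and $\lambda$ is a cardinal with $\mu\le\lambda<2^\mu$. If $Y$ is a set of at most $\lambda$ ordinals, then every $c:Y\to\lambda$ extends to a function in $I$.
\end{theorem}

For (1), we present the Cohen forcing as the set $\QQ$ of partial functions from $\chi\times\mu$ to $V_\mu$ of size less than $\mu$. Let $G$ be generic. Write $G\rest\zeta$ for its part on $\zeta\times\mu$, and define $g_\zeta:\mu\to V_\mu$ by $g_\zeta(\alpha)=(\bigcup G)(\zeta,\alpha)$. The first lemma alters a generic filter on a small set, a technique due to Woodin (see \cite{Cu}).

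\begin{lemma}\label{surgery}
In $V[G]$ there are an inner model $\bar N$ closed under $\chi$-sequences, an ordinal $\bar\mu>\chi$, and for every $a:\chi\to V_{\bar\mu}^{\bar N}$ an elementary embedding $i_a:V[G]\to\bar N$, with critical point $\mu$ and $i_a(\mu)=\bar\mu$, such that for all $\zeta<\chi$:
\begin{enumerate}
\item $i_a(g_\zeta)(\mu)=a(\zeta)$;
\item for $x\in V[G\rest\zeta]$, the value $i_a(x)$ depends only on $a\rest\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i:V[G]\to\bar N$ witness the $\chi$-supercompactness of $\mu$ in $V[G]$, and put $\bar\mu=i(\mu)$. Then $i$ restricts to an elementary embedding of $V$ into a model $\bar N_0$, and $\bar N=\bar N_0[i(G)]$ is a generic extension by $i(\QQ)$. This forcing is $\bar\mu$-closed in $\bar N_0$. So it adds no sequences of length less than $\bar\mu$, and $V_{\bar\mu}^{\bar N}\subseteq\bar N_0$.

Given $a$, the function $r_a$ which sends $(i(\zeta),\mu)$ to $a(\zeta)$ for each $\zeta<\chi$ lies in $\bar N$ by closure. Hence it lies in $\bar N_0$ and is a condition in $i(\QQ)$. Change the generic function $\bigcup i(G)$ on $\dom(r_a)$ so that it agrees with $r_a$, and let $G_a$ be the corresponding filter. As the change takes place on the domain of a single condition, $G_a$ is generic over $\bar N_0$ and $\bar N_0[G_a]=\bar N$.

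For $p\in G$, the domain of $i(p)$ is contained in $i(\chi)\times\mu$, so it misses $\dom(r_a)$ and $i(p)\in G_a$. Therefore $i_a(\dot x^G)=i(\dot x)^{G_a}$ defines an elementary embedding, and (1) holds. If $\dot x$ is a name for the forcing on $\zeta\times\mu$, then $i(\dot x)^{G_a}$ depends only on $G_a\rest i(\zeta)$, and so only on $a\rest\zeta$.
\end{proof}

\begin{lemma}\label{basic}
Let $U$ be ample, with ultrapower $j:V\to M$, and let $\chi=2^\mu$. Then $\chi<j(\mu)$ and $\cf(j(\mu))\ge\chi$. Every subset of $V^M_{j(\mu)}$ of size less than $\chi$ is an element of $V^M_{j(\mu)}$. In particular, $M$ and $V$ have the same cardinals up to $\chi$.
\end{lemma}

\begin{proof}
In $M$ the cardinal $j(\mu)$ is inaccessible. Since $\mathcal P(\mu)\subseteq M$, we get $\chi<j(\mu)$. A cofinal sequence in $j(\mu)$ of length less than $\chi$ would belong to $M$, contradicting regularity there. For the remaining assertions, use a bijection in $M$ between $V^M_{j(\mu)}$ and $j(\mu)$.
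\end{proof}

\begin{lemma}\label{onestep}
Under the assumptions of Theorem \ref{ample}(2), $c$ extends to a function in $M=M_1$.
\end{lemma}

\begin{proof}
By (F3) there is a set $X$ of at most $\lambda$ ordinals with $Y\subseteq j(X)$. Fix an injection $e:X\to\mathcal P(\mu)$. The sets $j(e)(y)$ for $y\in Y$ are distinct subsets of $j(\mu)$, and $\cf(j(\mu))>\lambda$. So there is $\delta<j(\mu)$ such that the function
\[
\pi:j(X)\to V^M_{j(\mu)},\qquad\pi(x)=j(e)(x)\cap\delta,
\]
is injective on $Y$. Note that $\pi\in M$. The function $d=\{(\pi(y),c(y)):y\in Y\}$ is a subset of $V^M_{j(\mu)}$ of size at most $\lambda$, so $d\in M$ by Lemma \ref{basic}. Then $d\circ\pi$ belongs to $M$ and extends $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
(1) Work in $V[G]$. Since $\QQ$ is $\mu^+$-cc of size $\chi$, we have $2^\mu=\chi=\chi^{<\chi}$. Moreover, every sequence of length less than $\chi$ of functions from $\mu$ to $\mu$ lies in some $V[G\rest\zeta]$ with $\zeta<\chi$. We can therefore list all these sequences, with repetitions, as $\langle F_{\zeta,\xi}:\xi<\ell_\zeta\rangle$ for $\zeta<\chi$, so that the $\zeta$-th one lies in $V[G\rest\zeta]$.

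Define $a$ by the recursion
\[
a(\zeta)=\langle i_a(F_{\zeta,\xi})(\mu):\xi<\ell_\zeta\rangle .
\]
By Lemma \ref{surgery}(2), the right-hand side is determined by $a\rest\zeta$. It is a sequence of length less than $\chi$ of ordinals below $\bar\mu$, so it belongs to $V_{\bar\mu}^{\bar N}$, and the recursion is legitimate.

Let $U=\{A\subseteq\mu:\mu\in i_a(A)\}$. This is a normal measure. Let $j:V[G]\to M$ be its ultrapower, and let $k:M\to\bar N$ be the elementary embedding $k([F]_U)=i_a(F)(\mu)$. We have $k([g_\zeta]_U)=a(\zeta)$, so $\ell_\zeta=\dom(a(\zeta))$ is in the range of $k$. Every ordinal below $\chi$ is some $\ell_\zeta$, and hence $k$ is the identity on $\chi$.

It follows that $x=[g_\zeta]_U$ is a function with domain $\ell_\zeta$, and that for $\xi<\ell_\zeta$
\[
k(x(\xi))=a(\zeta)(\xi)=k([F_{\zeta,\xi}]_U).
\]
Thus $\langle[F_{\zeta,\xi}]_U:\xi<\ell_\zeta\rangle=x\in M$. Every sequence of length less than $\chi$ of ordinals below $j(\mu)$ has this form, so $U$ is ample.

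(2) Fix an ordinal $\beta$ with $Y\subseteq\beta$. By induction on $m<\omega$ we find $h_m\in M_m$ with $h_m:\beta\to\lambda$ and $c\subseteq h_m$. For $m=0$ there is nothing to prove.

Given $h_m$, use (F3) to find a set $X$ of at most $\lambda$ ordinals with $Y\subseteq j_{0m}(X)$. Let $Z=j_{0m}(X)\cap\beta$. In $M_m$, the set $Z$ has size at most $\lambda_m$, and $h_m\rest Z$ takes its values in $\lambda\subseteq\lambda_m$. By Lemma \ref{onestep} applied inside $M_m$, some function in $M_{m+1}$ extends $h_m\rest Z$. Restrict it to $\beta$ and replace any missing value, or value outside $\lambda$, by $0$. This gives $h_{m+1}$.

For $x<\beta$, let $h(x)$ be the eventual value of $\langle h_m(x):m<\omega\rangle$ if this sequence is eventually constant, and $0$ otherwise. Then $c\subseteq h$. For each $n$, the function $h$ is definable from $\langle h_m:n\le m<\omega\rangle$, and this sequence lies in $M_n$ by (F2). Hence $h\in I$.
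\end{proof}

\section{Decomposing trees in Prikry extensions}

We now prove the compactness theorem.

\begin{theorem}\label{decomp}
Let $U$ be an ample measure on $\mu$ and let $\chi=2^\mu$.

(1) After Prikry forcing with $U$, the following holds.
\begin{itemize}
\item[$(\ast)$] $\mu$ is a strong limit cardinal of cofinality $\omega$, the cardinals above $\mu$ are preserved, and $2^\mu=\chi$. For every regular uncountable $\theta<\mu$, every tree of size less than $2^\mu$ without $\theta$-branches is $(\mu,\theta)$-decomposable.
\end{itemize}

(2) Suppose that $\chi=\mu^{+\eta+1}$ with $1\le\eta<\mu$, and let $\rho<\mu$ be regular and uncountable. Then $(\ast)$ holds after a Prikry forcing with interleaved collapses which preserves cardinals and cofinalities up to $\rho$ and forces $2^{<\rho}=\rho$. The cardinals left strictly between $\rho$ and $\mu$ are exactly those in the intervals $[\alpha,\alpha^{+\eta+1}]$, for $\alpha$ on the Prikry sequence.
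\end{theorem}

We treat both parts at once. The text is written for (2). For (1), replace every L\'evy collapse below by the trivial forcing and ignore $\rho$ and $\eta$. Stronger conditions are smaller.

The plan is to realise a generic extension of $M_\omega$ between $I$ and small extensions of the $M_n$, and to verify $(\ast)$ there. Prikry forcing with collapses goes back to Magidor and, in the form used here, to Woodin; see \cite{Gi}. Generic filters for it over iterated ultrapowers are studied by Hayut \cite{Ha}. We include the proofs of Lemmas \ref{good} and \ref{model}, which are of a familiar kind, in order to cover our parameters.

For inaccessible $\alpha>\rho,\eta$ write $\alpha^\circ=\alpha^{+\eta+1}$. By Lemma \ref{basic}, $\mu^\circ$ computed in $M_1$ is $\chi$, and the forcing $\Col(\chi,{<}\mu_1)^{M_1}$ is $\chi$-closed in $V$. It is $\mu_1$-cc in $M_1$, so its maximal antichains in $M_1$ belong to $V_{\mu_1}^{M_1}$, a set of size $\chi$. We can therefore fix in $V$ a filter $K$ on this forcing which is generic over $M_1$.

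\begin{definition}
A \emph{stem} is a sequence $s=\langle q_0,\alpha_0,q_1,\dots,\alpha_{k-1},q_k\rangle$ as follows.
\begin{enumerate}
\item The \emph{points} $\alpha_0<\dots<\alpha_{k-1}$ are inaccessible cardinals below $\mu$ and above $\rho$ and $\eta$.
\item $q_i\in\Col(\alpha_{i-1}^\circ,{<}\alpha_i)$ for $i\le k$, where $\alpha_{-1}^\circ$ means $\rho$ and $\alpha_k$ means $\mu$.
\end{enumerate}
A \emph{strengthening} of $s$ is a stem with the same points in which each $q_i$ is replaced by a condition at least as strong.

A \emph{guide} is a function $C$ whose domain is a set in $U$ of possible points, such that $C(\alpha)\in\Col(\alpha^\circ,{<}\mu)$ for all $\alpha\in\dom(C)$ and $[C]_U\in K$.

The forcing $\PP$ consists of the pairs $(s,C)$ of a stem and a guide. We let $(s',C')\le(s,C)$ if:
\begin{enumerate}
\item $\dom(C')\subseteq\dom(C)$, and $C'(\alpha)\le C(\alpha)$ for $\alpha\in\dom(C')$;
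\item $s'$ is a strengthening of $s$ followed by finitely many pairs $\langle\alpha,q\rangle$ with $\alpha\in\dom(C)$ and $q\le C(\alpha)$.
\end{enumerate}
\end{definition}

Note that $s\cat\langle\alpha,q\rangle$ is a stem when $\alpha$ is a possible point, $s$ is a stem in $V_\alpha$, and $q\in\Col(\alpha^\circ,{<}\mu)$.

Let $D\subseteq\PP$ be dense open. A stem $s$ is \emph{$0$-good} for $D$ if $(s,C)\in D$ for some $C$. It is \emph{$(l+1)$-good} if for some guide $C$ the stem $s\cat\langle\alpha,C(\alpha)\rangle$ is $l$-good for $U$-almost all $\alpha$. It is \emph{good} if it is $l$-good for some $l<\omega$. By induction on $l$, strengthenings of $l$-good stems are $l$-good.

\begin{lemma}\label{good}
Every stem has a strengthening which is good for $D$.
\end{lemma}

\begin{proof}
Call a stem \emph{bad} if it has no good strengthening. Strengthenings of bad stems are bad.

For a possible point $\alpha$, let $E_\alpha$ be the set of $q\in\Col(\alpha^\circ,{<}\mu)$ with the following property: for every stem $t\in V_\alpha$, if $t\cat\langle\alpha,q'\rangle$ is good for some $q'\le q$, then $t\cat\langle\alpha,q\rangle$ is good. This is the intersection of $\alpha$ dense open sets in an $\alpha^\circ$-closed forcing, so it is dense open. By the genericity of $K$, there is a guide $C$ with $C(\alpha)\in E_\alpha$ for all $\alpha\in\dom(C)$.

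\begin{claim}
If $s$ is bad, then $s\cat\langle\alpha,C(\alpha)\rangle$ is bad for all $\alpha$ in some $A_s\in U$.
\end{claim}

\begin{proof}
Otherwise, for almost all $\alpha$ there are a strengthening $t_\alpha\in V_\alpha$ of $s$ and $q\le C(\alpha)$ such that $t_\alpha\cat\langle\alpha,q\rangle$ is good. Since $C(\alpha)\in E_\alpha$, the stem $t_\alpha\cat\langle\alpha,C(\alpha)\rangle$ is $l_\alpha$-good for some $l_\alpha$. By normality, $t_\alpha=t$ and $l_\alpha=l$ are constant on a set in $U$. Then $t$ is an $(l+1)$-good strengthening of $s$, a contradiction.
\end{proof}

Let $A$ be the set of $\alpha\in\dom(C)$ which belong to $A_t$ for every bad stem $t\in V_\alpha$. By normality $A\in U$. Suppose that $s$ is bad. By induction on the number of added points, every extension of $(s,C\rest A)$ has a bad stem. But some extension lies in $D$, and its stem is $0$-good. So there are no bad stems.
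\end{proof}

\begin{lemma}\label{model}
Let $p\in\PP$. In a $\sigma$-closed forcing extension of $V$ there are a filter $\Gamma\subseteq j_{0\omega}(\PP)$ generic over $M_\omega$, with $j_{0\omega}(p)\in\Gamma$, and filters $H_n\subseteq\BB_n$ for $n<\omega$, such that, letting $N=M_\omega[\Gamma]$:
\begin{enumerate}
\item $\BB_n\in M_n$ is a forcing contained in $V_{\mu_n}^{M_n}$, and $H_n$ is generic over $M_n$;
\item $\langle H_n:n<\omega\rangle\in N$;
\item $I\subseteq N\subseteq M_n[H_n]$ for every $n<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\alpha$ be the sequence of points of $p$. Let $\BB_n$ be the set of stems of $j_{0n}(\PP)$ whose points are $\bar\alpha\cat\langle\mu_0,\dots,\mu_{n-1}\rangle$, ordered by strengthening. It is a finite product of L\'evy collapses, and
\[
\BB_{n+1}=\BB_n\times\Col(\mu_n^\circ,{<}\mu_{n+1})^{M_{n+1}}.
\]
The forcing $\BB_0$ is $\sigma$-closed. Let $H_0\subseteq\BB_0$ be generic over $V$ and contain the stem of $p$. In $V[H_0]$ put $K_n=j_{0n}(K)$ and $H_{n+1}=H_n\times K_n$.

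The filter $K_n$ is generic over $M_{n+1}$, and $M_{n+1}[K_n]\subseteq M_n$. So if $H_n$ is generic over $M_n$, then $H_{n+1}$ is generic over $M_{n+1}$ by the product lemma. This gives (1).

Call $(t,C)\in j_{0n}(\PP)$ an \emph{$n$-condition} if $t\in H_n$. Any two $n$-conditions have an $n$-condition as a common extension. Write $j'=j_{n,n+1}$. If $(t,C)$ is an $n$-condition, then $j'(t)=t$ and $j'(C)(\mu_n)\in K_n$. Hence
\[
\bigl(t\cat\langle\mu_n,j'(C)(\mu_n)\rangle,\ j'(C)\bigr)
\]
is an $(n+1)$-condition extending $j'(t,C)$. It follows that the conditions $j_{n\omega}(t,C)$, for $n<\omega$ and $(t,C)$ an $n$-condition, generate a filter $\Gamma$. It contains $j_{0\omega}(p)$.

Let $D\in M_\omega$ be dense open in $j_{0\omega}(\PP)$. Write $D=j_{n\omega}(D_n)$, and let $D_m=j_{nm}(D_n)$ for $m\ge n$. By Lemma \ref{good} in $M_n$ and the genericity of $H_n$, some $t\in H_n$ is good for $D_n$. If $t$ is $(l+1)$-good, as witnessed by $C$, then by \L o\'s's theorem the stem $t\cat\langle\mu_n,j'(C)(\mu_n)\rangle\in H_{n+1}$ is $l$-good for $D_{n+1}$ in $M_{n+1}$. After finitely many steps we reach an $m$-condition in $D_m$. Its image under $j_{m\omega}$ lies in $D\cap\Gamma$. Thus $\Gamma$ is generic.

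The sequences $\langle\mu_n:n<\omega\rangle$ and $\langle H_n:n<\omega\rangle$ can be read off from $\Gamma$. This gives (2), and $I\subseteq N$ by the Bukovsk\'y--Dehornoy theorem. Finally, $\Gamma$ is generated by the images of the $m$-conditions with $m\ge n$. By (F1) these are definable in $M_n[H_n]$, so $N\subseteq M_n[H_n]$.
\end{proof}

The next lemma is the heart of the proof. From the outside, a tree in $N$ is a countable union of small subtrees $Y_n$. These need not belong to $N$. However, an isomorphic copy of each $Y_n$ does, and the isomorphism extends to a function in $N$.

\begin{lemma}\label{heart}
Let $N$ be as in Lemma \ref{model}, and let $\lambda$ be a cardinal of $V$ with $\mu\le\lambda<\chi$. In $N$, suppose that $\theta<\mu_\omega$ is regular and uncountable, and that $S$ is a tree without $\theta$-branches whose underlying set is contained in $\lambda_\omega$. Then $S$ is $(\mu_\omega,\theta)$-decomposable in $N$.
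\end{lemma}

\begin{proof}
Throughout the proof, $n$ ranges over the integers for which $\theta<\mu_n$. Let $Y_n$ be the downward closure in $S$ of $S\cap j_{n\omega}[\lambda_n]$. By (F3),
\[
S=\bigcup_nY_n .
\]
Since $S\in M_n[H_n]$ and $j_{n\omega}\rest\lambda_n\in M_n$, we have $Y_n\in M_n[H_n]$. Every node of $S$ has height less than $\theta<\lambda_n$, so in this model $|Y_n|\le\lambda_n$. The forcing $\BB_n$ has size at most $\mu_n\le\lambda_n$ in $M_n$. Hence there are in $M_n$ a set of ordinals $Z_n\supseteq Y_n$ and an injection $c_n:Z_n\to\lambda_n$.

By Theorem \ref{ample}(2) applied inside $M_n$, there is a function $h_n\in I$ extending $c_n$. Let $R_n\in M_n[H_n]$ be the tree on $c_n[Y_n]$ which makes $c_n\rest Y_n$ an isomorphism.

\begin{claim}
The sequence $\langle(h_n,R_n)\rangle_n$ belongs to $N$, and in $N$ each $R_n$ has size less than $\mu_\omega$.
\end{claim}

\begin{proof}
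The tree $R_n$ is coded by a subset of $\lambda_n$. So it is the value under $H_n$ of a name $\dot R_n\in M_n$ which is, up to coding, a subset of $\lambda_n\times\BB_n$. Lemma \ref{basic}, applied inside $M_n$, gives $\lambda_n<\mu_{n+1}$ and $\dot R_n\in V_{\mu_{n+1}}^{M_{n+1}}$. Hence $\dot R_n\in M_\omega\subseteq I$ by (F1).

The sequence $\langle(h_n,\dot R_n)\rangle_n$ of elements of $I$ is chosen in a $\sigma$-closed extension of $V$, so it lies in $V$. By (F2) it lies in $I\subseteq N$. Since $\langle H_n\rangle_n\in N$, the names can be evaluated in $N$.
\end{proof}

\begin{claim}
In $N$, the tree $R_n$ has no $\theta$-branch.
\end{claim}

\begin{proof}
Suppose that $b\in N$ is a strictly increasing map from $\theta$ into $R_n$. Then $b\in M_n[H_n]$, so there is $X\in M_n$, of size at most $\mu_n$ there, with $\ran(b)\subseteq X\subseteq\ran(c_n)$. By (F2), $c_n^{-1}\rest X\in I\subseteq N$. Therefore $c_n^{-1}\circ b\in N$. It enumerates a $\theta$-branch of $S$, a contradiction.
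\end{proof}

Working in $N$, let $S_n$ be the set of all $s\in S$ such that $h_n$ maps the chain $\{x:x\le_Ss\}$ into $R_n$ in a strictly increasing way. Then $\langle S_n\rangle_n\in N$, each $S_n$ is a subtree, and $h_n\rest S_n$ is a weak embedding into $R_n$.

The set $Y_n$ is downward closed and $h_n$ agrees with $c_n$ on it, so $Y_n\subseteq S_n$. Hence $S=\bigcup_nS_n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
The forcing $\PP$ has size $\chi$. It is $\mu^+$-cc, because there are $\mu$ stems and conditions with the same stem are compatible. So it preserves the cardinals above $\mu$ and the value of $2^\mu$.

For the other assertions we use the following principle. Let $\varphi$ be a formula and $x\in V$, and suppose that every model $N$ given by Lemma \ref{model} satisfies $\varphi(j_{0\omega}(x))$. Then $\PP$ forces $\varphi(\check x)$. Indeed, if $p$ forced the negation, then by elementarity the model $N$ obtained from $p$ would satisfy the negation.

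In $N$ we have $\cf(\mu_\omega)=\omega$. A subset in $N$ of an ordinal below $\mu_n$ lies in $M_n[H_n]$. It has a name contained in $V_{\mu_n}^{M_n}$, and this name belongs to $M_\omega$. Thus $N$ and $M_\omega[H_n]$ have the same bounded subsets of $\mu_n$. The latter model is an extension by a finite product of L\'evy collapses. So $\mu_\omega$ is a strong limit cardinal in $N$, and the cardinal structure below it is as stated.

Finally, Lemma \ref{heart} and the principle show that, for each cardinal $\lambda$ with $\mu\le\lambda<\chi$, the decomposition is forced for all trees on subsets of $\lambda$. Every tree of size less than $\chi$ in the extension is isomorphic to such a tree.
\end{proof}

\section{Conclusion}

We can now assemble the main theorem.

\begin{theorem}\label{main}
Assume $GCH$, let $\mu$ be supercompact, and let $\chi>\mu$ be regular. There is a forcing extension, preserving the cardinals from $\mu$ on, in which $\mu$ is a strong limit of cofinality $\omega$, $2^\mu=\chi$, and the following hold.

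(1) For every regular uncountable $\theta<\mu$, the tree $W(\mu,\theta)$, which has size $\mu$ and no $\theta$-branch, weakly embeds every tree of size less than $2^\mu$ without $\theta$-branches.

(2) If $\mu\le\lambda<2^\mu$, $\kappa\le\lambda$ and $\cf(\kappa)<\mu$, then $\TT_{\lambda,\kappa}$ has a universal element if and only if $\cf(\kappa)>\omega$.

(3) For every singular $\kappa$ with $\mu<\kappa<2^\mu$ and $\omega<\cf(\kappa)<\mu$, there is a narrow $\kappa$-Aronszajn tree which is universal among the wide $\kappa$-Aronszajn trees.
\end{theorem}

\begin{proof}
By Laver's theorem \cite{La}, a $\mu$-cc forcing of size $\mu$ makes the supercompactness of $\mu$ indestructible under $\mu$-directed closed forcing. Afterwards we still have $\chi^{<\chi}=\chi$. Apply Theorem \ref{ample}(1) and then Theorem \ref{decomp}(1).

Part (1) follows from $(\ast)$ and Claim \ref{W}. Part (2) follows from (1), Observation \ref{stretch} and Claim \ref{obstruction}(1). For (3), take $W(\mu,\cf(\kappa))^\uparrow$. It has size and height $\kappa$, its levels have size at most $\mu$, and it is universal in $\TT_{\kappa,\kappa}$ by Observation \ref{stretch}.
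\end{proof}

If $\chi>\mu^{+\mu}$, then (3) applies to $\kappa=\mu^{+\theta}$ for all regular uncountable $\theta<\mu$ simultaneously. These include inaccessible cardinals and successors of singular cardinals. With the collapses, the phenomenon appears much lower in the aleph hierarchy.

\begin{corollary}\label{small}
Assume $GCH$ and let $\mu$ be supercompact.

(1) In some forcing extension $CH$ holds, $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and for every $n\ge1$ the class $\TT_{\aleph_{\omega+1},\aleph_n}$ has a universal element, of size $\aleph_\omega$.

(2) Let $\theta<\mu$ be regular and uncountable. In some forcing extension preserving cardinals and cofinalities up to $\theta$, we have $2^{<\theta}=\theta$, and for $\kappa=\aleph_{\theta\cdot\omega+\theta}$ there is a narrow $\kappa$-Aronszajn tree which is universal among the wide $\kappa$-Aronszajn trees.
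\end{corollary}

\begin{proof}
Proceed as in Theorem \ref{main}, with $\chi=\mu^{+\eta+1}$, but use Theorem \ref{decomp}(2).

(1) Take $\rho=\omega_1$ and $\eta=1$. Then $\mu$ becomes $\aleph_\omega$, and Claim \ref{W} applies.

(2) Start Laver's preparation above $\theta$, so that it is $\theta^+$-closed, and take $\rho=\eta=\theta$. The cardinals between $\theta$ and $\mu$ form $\omega$ blocks of order type $\theta+2$, so $\mu$ becomes $\aleph_{\theta\cdot\omega}$. Then $\kappa=\mu^{+\theta}$ has cofinality $\theta$ and $2^\mu=\kappa^+$. The tree $W(\mu,\theta)^\uparrow$ is as required.
\end{proof}

\begin{remark}
(1) Both bounds in Theorem \ref{main}(1) are sharp. Since $(2^\mu)^{<\theta}=2^\mu$, the class $\TT_{2^\mu,\theta}$ has no universal element by Claim \ref{obstruction}(1). No tree $T$ of size less than $\mu$ can replace $W(\mu,\theta)$, because $\sigma T$ then also has size less than $\mu$.

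(2) Large cardinals cannot be avoided in Corollary \ref{small}. By Claim \ref{obstruction}(2), each of its conclusions implies the failure of the Singular Cardinal Hypothesis. By Gitik \cite{Gi91}, that failure has the consistency strength of a measurable cardinal $\nu$ with $o(\nu)=\nu^{++}$. We do not know the exact strength of our conclusions.

(3) Lemma \ref{heart} uses $\theta<\mu_\omega$ twice: to keep the subtrees $Y_n$ small, and to pull branches of $R_n$ back into $N$. This is why the argument does not reach $\TT_{\mu^+,\mu^+}$.
\end{remark}

\end{document}
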